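\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Universality of nesting in the $O(n)$ loop model]{Universality and its breakdown for nesting in the $O(n)$ loop model on random planar maps}
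\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot, Bouttier and Duplantier found the large deviations of the number of loops surrounding a vertex in an exactly solvable $O(n)$ model on planar maps of large volume $V$. They expected the same answer at the non generic critical points of every $O(n)$ loop model. We settle this question for aperiodic models with symmetric local weights, without assuming solvability. When $n<2$ and the critical disk has finite expected volume, their rate function is correct up to a threshold, beyond which it must be replaced by its tangent line. We obtain asymptotic equivalents below, at and above the threshold. The threshold can be finite, already for loops on quadrangulations, so universality fails in the upper tail. We also treat the remaining non generic critical points. If $n<2$ and the expected volume is infinite, the depth is of the order of a power of $V$ and has a Mittag-Leffler limit. If $n=2$, it is of order $\ln^2V$ and its limit law is explicit.
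\end{abstract}

\maketitle

\section{Introduction}

Planar maps carrying loops of fugacity $n$ are a standard discrete model of two-dimensional quantum gravity coupled to matter \cite{Kos,EK}. For $0<n\le 2$ they have \emph{non generic} critical points, at which the loops are macroscopic. These points are expected to be described by a conformal loop ensemble on a Liouville quantum surface. Cutting along the loops \cite{BBGa,BBGb} gives functional relations for very general weights. The relations have been solved when the generating series of the rings of faces visited by the loops has a single pole, that is, for the model with bending energy and its close variants.

The simplest measure of nesting is the \emph{depth} $P$ of a uniform vertex, namely the number of loops which separate it from the boundary. For the model with bending energy, $n<2$, a fixed perimeter and a volume $V\to\infty$, Borot, Bouttier and Duplantier \cite[Theorem 2.2]{BBD} obtained
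\begin{equation}\label{BBD}
\begin{gathered}
\mathbb P\Big[P=\big\lfloor\tfrac{c\ln V}{\pi}\,p\big\rfloor\Big]\asymp(\ln V)^{-\frac12}\,V^{-\frac c\pi J(p)},\\
J(p)=\sup_{0<s\le 2/n}\big\{p\ln s+\arccos\tfrac{ns}2-\arccos\tfrac n2\big\},
\end{gathered}
\end{equation}
together with a similar estimate for large perimeters. The exponent $c$ depends only on $n$ and on the phase. They recovered $J$ from the extreme nesting of the conformal loop ensemble \cite{MWW} through the KPZ relation, and they expected \eqref{BBD} to hold at the non generic critical points of all $O(n)$ loop models.

We determine the asymptotic law of the depth for general local weights. For $n<2$, a single non universal number $s_*\in[1,2/n]$ decides the outcome. If $s_*>1$, the supremum in \eqref{BBD} has to be restricted to $s\le s_*$. The typical depth, its Gaussian fluctuations and its lower tail are then universal, whereas the upper tail is given by $J$ only up to a threshold. We show that every value of $s_*$ occurs. The cases $s_*=1$ and $n=2$ lead to other scales, which we also identify.

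The proof starts from a conformal change of variable, which turns the functional relation of any local model into a compact perturbation of a solvable one. Fredholm theory then gives the form of the singularities, but not their coefficients. We show that these coefficients do not vanish by using the positivity of the weights. In particular, no knowledge of the phase diagram is needed.

\subsection*{Notations}
We write $F\asymp G$ if $F/G$ is bounded above and below by positive constants. The letters $C,C'$ denote non zero constants and $\eta$ a small positive one. They may change from line to line.

\section{General definitions, reminders and main results}

\subsection{Loop models with local weights}

A \emph{disk} of perimeter $L$ is a rooted planar map whose root face has degree $L$, together with disjoint simple cycles of the dual map, the \emph{loops}, which avoid the root face. Its \emph{volume} is its number of vertices. The faces visited by a loop form a \emph{ring}. As in \cite[Section 2.2]{BBGb}, we put a weight $u$ on each vertex, a weight $g_k\ge0$ on each unvisited inner face of degree $k$, and on each loop a weight which depends only on its ring. Let $R_{k,\ell}\ge0$ be the total weight of unrooted rings with outer perimeter $k$ and inner perimeter $\ell$, and let $\bR(x,y)=\sum R_{k,\ell}x^ky^\ell$.

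\begin{definition}
Let $0<n\le2$. We speak of a \emph{local $O(n)$ model} if finitely many $g_k$ are non zero and
\[
\bR(x,y)=-n\ln D(x,y)+\mathbf Q(x,y),\qquad D=\det\big(1-\mathsf T(x,y)\big).
\]
Here $\mathsf T\neq0$ is an irreducible square matrix of polynomials with nonnegative coefficients and no constant term, $\mathbf Q$ is a polynomial, and $D$ and $\mathbf Q$ are symmetric in $x$ and $y$.
\end{definition}

The matrix $\mathsf T$ allows for visited faces of any bounded degrees, with finite range interactions along the loop. The polynomial $\mathbf Q$ modifies the weights of finitely many rings. Two examples with $\mathbf Q=0$ are
\begin{align}
D&=1-\alpha h(x+y)-(1-\alpha^2)h^2xy,\label{bend}\\
D&=1-h_1xy-h_2(x^2+y^2).\label{quad}
\end{align}
The first is the model with bending energy $\alpha$ of \cite{BBGb,BBD}. The second is the model on quadrangulations of \cite{BBGa}, in which a visited square has weight $h_1$ if the loop goes straight and $h_2$ if it turns. It is called \emph{rigid} if $h_2=0$ and \emph{twisting} if $h_1=0$.

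Let $\gamma_*>0$ be such that $\mathsf T(\gamma_*,\gamma_*)$ has spectral radius $1$. By the Perron--Frobenius theorem,
\begin{equation}\label{PF}
D(\gamma_*,\gamma_*)=0\ne\partial_xD(\gamma_*,\gamma_*),\qquad D(x,y)\neq0\ \text{ if }\ |x|,|y|\le\gamma_*\text{ and }|xy|<\gamma_*^2 .
\end{equation}
Irreducibility also provides arbitrarily large even $k$ and $\ell$ with $R_{k,\ell}>0$.

We denote by $F_L$ the generating series of disks, with $F_0=u$, and by $u_c$ the common radius of convergence in $u$ of the non zero $F_L$ with $L\ge1$. The series $F_L^\bullet[s]$ counts disks with a marked vertex, with an extra weight $s^P$. Thus $F^\bullet_L:=F_L^\bullet[1]=u\partial_uF_L$, and
\[
\mathbb P[P=N\,|\,V,L]=\frac{[u^Vs^N]\,F_L^\bullet[s]}{[u^V]\,F_L^\bullet}.
\]
For $0<u<u_c$, the function $\sum_\ell F_\ell x^{-\ell-1}$ has a cut $\gamma=[\gamma_-,\gamma_+]$, where $\gamma_\pm=\fs\pm2\sqrt\fr$ and $\fr-u$, $\fs$ are series in $u$ with nonnegative coefficients \cite[Section 6]{BBGb}. The model is \emph{bipartite} if $g_k=0$ for odd $k$ and $R_{k,\ell}=0$ for odd $k+\ell$. In that case $\fs=0$ and all perimeters are even. Otherwise $\fs>0$.

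Throughout, we assume that the model is \emph{aperiodic} in the following two senses.
\begin{enumerate}
\item[(A1)] If the model is bipartite, then $D(\gamma_*,-\gamma_*)\ne0$.
\item[(A2)] $\fr(u)/u$ is not a series in $u^d$ for any $d\ge2$.
\end{enumerate}
Condition (A1) sets aside models such as the twisting one, whose effective fugacity is $2n$ \cite[Section 5]{BBGb}. Condition (A2) avoids congruence restrictions on the volume. It holds as soon as one of $g_3$, $g_4$, $R_{2,0}$ is positive, since then $[u^2]\fr>0$.

\subsection{Critical points and critical exponents}

The model is at a \emph{non generic critical point} if $u_c=1$ and $\gamma_+\to\gamma_*$ as $u\uparrow1$. We call such a point \emph{regular} if $F_L^\bullet<\infty$ at $u=1$, that is, if the critical disk has finite expected volume. Otherwise we call it \emph{dual}. We set
\[
b=\frac1\pi\arccos\frac n2,\qquad s_*=\min\Big(\frac2n,\ \text{radius of convergence of }s\mapsto F_L^\bullet[s]\text{ at }u=1\Big).
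\]
We shall see that these notions do not depend on $L\geq1$, that $s_*\ge1$, and that for $n<2$ the point is regular if and only if $s_*>1$.

\begin{theorem}\label{th:exp}
Every non generic critical point of a local $O(n)$ model is of one of two kinds. Either it is \emph{dilute}, and $F_\ell\sim C\gamma_*^\ell\,\ell^{-2-b}$ at $u=1$. Or it is \emph{dense}, and $F_\ell\sim C\gamma_*^\ell\,\ell^{-2+b}$, with $\ell^b$ replaced by $\ln\ell$ if $n=2$. Define $c$ and $\iota$ by the table below, with $\iota=0$ if $n<2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\text{regular dense}&\text{regular dilute}&\text{dual dense}&\text{dual dilute}\\\hline
c&\frac1{1-b}&1&1&\frac1{1+b}\\
\iota\ (n=2)&2&1&1&0
\end{array}
\]
For fixed $L$ and $V\to\infty$, the coefficient $[u^V]F^\bullet_L$ is equivalent to $CV^{-1+bc}$ at a dual point. At a regular point it is equivalent to $CV^{-1-bc}$ if $n<2$, and to $C/(V\ln^2V)$ if $n=2$.
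\end{theorem}

\subsection{Main results}

We let $V\to\infty$ in one of two regimes, labelled by $j$:
\[
j=1:\quad L\text{ is fixed};\qquad\qquad j=2:\quad L\sim\bar\ell\,(V\ln^\iota V)^{c/2}\text{ for a fixed }\bar\ell>0.
\]
For $n<2$ we put
\[
p_{\rm opt}=\frac n{\sqrt{4-n^2}},\qquad p_*=\frac{ns_*}{\sqrt{4-n^2s_*^2}}\in[p_{\rm opt},\infty],
\]
and
\[
J_*(p)=\sup_{0<s\le s_*}\big\{p\ln s+\arccos\tfrac{ns}2-\arccos\tfrac n2\big\}=
\begin{cases}J(p)&\text{if }p\le p_*,\\ J(p_*)+(p-p_*)\ln s_*&\text{if }p\ge p_*.\end{cases}
\]
Since $J$ is strictly convex, $J_*<J$ on $(p_*,\infty)$.

\begin{theorem}\label{th:main}
Consider a regular non generic critical point of a local $O(n)$ model with $n<2$, and let $\lambda=\frac{c\ln V}{j\pi}$. For every $p>0$ there is $C(p)>0$ such that, with $N=\lfloor p\lambda\rfloor$,
\[
\mathbb P[P=N\,|\,V,L]\sim C(p)\,e^{-\lambda J_*(N/\lambda)}\times
\begin{cases}\lambda^{-1/2}&\text{if }p<p_*,\\ \lambda^{1-j/2}&\text{if }p=p_*,\\ \lambda^{2-j}&\text{if }p>p_*.\end{cases}
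\]
On $(0,\infty)\setminus\{p_*\}$, the function $C(p)$ is continuous and the estimate is locally uniform. Moreover $(P-p_{\rm opt}\lambda)/\sqrt\lambda$ converges in law to a centered Gaussian of variance $p_{\rm opt}(1+p_{\rm opt}^2)$.
\end{theorem}

The next two theorems cover all other non generic critical points.

\begin{theorem}\label{th:dual}
Consider a dual point with $n<2$, and fix $L$. For some $C>0$, the variable $CV^{-bc}P$ converges in law and in moments to the size-biased Mittag-Leffler law of index $bc$, whose $i$-th moment is $i!\,\Gamma(bc)/\Gamma((i+1)bc)$.
\end{theorem}

\begin{theorem}\label{th:two}
Consider a non generic critical point with $n=2$. In both regimes, $4\pi^2P/\ln^2V$ converges in law to a variable $X$ such that, for $\xi>0$,
\[
\mathbb E\big[e^{-\xi^2X/2}\big]=\Big(\frac\xi{\sinh\xi}\Big)^{3-j}\ \text{(regular point)},\qquad
\mathbb E\big[e^{-\xi^2X/2}\big]=\Big(\frac1{\cosh\xi}\Big)^{3-j}\ \text{(dual point)}.
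\]
\end{theorem}

All these cases occur.

\begin{theorem}\label{th:ex}
\begin{enumerate}
\item[(i)] In the model with bending energy \eqref{bend}, every non generic critical point is regular and has $s_*=2/n$.
\item[(ii)] Let $0<n<1$. For every ratio $h_1/h_2\in(0,\infty)$, the model \eqref{quad} with all $g_k=0$ has a regular non generic critical point. As $h_1/h_2\to0$, we have $s_*\to1/n$ and $p_*\to1/\sqrt3$.
\item[(iii)] Let $0<n<2$ and $1\le s_0<2/n$. The rigid model on quadrangulations, with a suitable extra weight for the loops of length two, has dense and dilute points with $s_*=s_0$. For $n=2$, it has dense and dilute dual points.
\end{enumerate}
\end{theorem}

By (i), Theorem \ref{th:main} contains \eqref{BBD}. By (ii), the estimate \eqref{BBD} is false for large $p$ in a model defined by face weights alone. By (iii), $J(p)$ is the rate at all regular points if and only if $p\le p_{\rm opt}$.

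\subsection{Relation with other works}

To our knowledge, the earlier results on the depth all concern solvable models. The proof of \eqref{BBD} uses the phase diagram of \cite{BBGb}, part of which rests on numerical evidence, as pointed out in \cite[Section 5.2]{BBD}. That analysis was extended to other topologies in \cite{BGF}. For large perimeter and \emph{fluctuating} volume, the depth was studied in the rigid model in \cite[Theorem 5]{Budd} and in an appendix of \cite{BBD}, and in the triangular model in \cite{Kor}; see also \cite{CCM}. Budd's theorem includes $n=2$, where he finds a L\'evy law on the scale $\ln^2L$.

The perimeter exponents $2\pm b$ were derived for non rigid loops in \cite[Section 4]{BBGa}, assuming a power law for $F_\ell$. For the rigid model they are established in \cite{BBGa,Budd} when $n<2$, and in \cite{ADH,Kam} when $n=2$. The generating series of disks in Theorem \ref{th:ex}(iii) are those of the rigid model on stuffed quadrangulations of Duplantier and Guitter \cite{DG}, who found its dual points and their volume exponents. The mechanism goes back to \cite{DDSW}. In that model we add the law of the depth, the cylindrical cells being counted as loops. Mittag-Leffler laws are a known feature of critical composition schemes \cite{BKW}.

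The solvable equation of Section \ref{sec:ref} and its diagonalisation in an elliptic variable are classical \cite{Kos,KosS,EK}; see also \cite{BBD,BuddW}. We derive them again in the form that we need. Lemma \ref{lem:cont} is an analogue of the continuation results in the appendices of \cite{BBD}.

\section{Separating loops and transfer matrix}

\subsection{Reminder on the nested loop approach}

Let $0<u<u_c$. We parametrise the cut by $x=\fs+2\sqrt\fr\cos\theta$, denote by $\mu_0=\dd\theta/\pi$ its arcsine law, and put $\av f_m=\mu_0(f\cos m\theta)$. Then
\[
\av{x^\ell}_m=[z^m]\big(\fs+\sqrt\fr\,(z+z^{-1})\big)^\ell
\]
is $\fr^{m/2}$ times a polynomial in $\fr,\fs$ with nonnegative coefficients. In the bipartite case, all measures are even and all indices $k,\ell,m$ are even. With this convention, $\av{x^\ell}_m>0$ for $m\le\ell$, and $\av{x^\ell}_m\sim C\gamma_+^\ell\ell^{-1/2}$ for fixed $m$.

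Let $G_k=g_k+\sum_\ell kR_{k,\ell}F_\ell$. Let $\mathcal F^\bullet_\ell$ and $\mathcal F^{(2)}_{k,\ell}$ count pointed disks and cylinders without loops, with face weights $G_k$. We use the following known identities; see \cite[Chapter 3]{Eyn} for \eqref{usual} and \cite[Section 3]{BBD} for \eqref{rec}:
\begin{gather}
\mathcal F^\bullet_\ell=u\av{x^\ell}_0,\qquad \mathcal F^{(2)}_{k,\ell}=\sum_{m\ge1}m\av{x^k}_m\av{x^\ell}_m,\label{usual}\\
F_L^\bullet[s]=\mathcal F_L^\bullet+s\sum_{k\ge1,\,\ell\ge0}\mathcal F^{(2)}_{L,k}R_{k,\ell}F^\bullet_\ell[s].\label{rec}
\end{gather}
As $[s^1]F^\bullet_L[s]$ is finite, $\bR(x,x)$ converges for $0<x<\gamma_+$. Hence $\gamma_+\le\gamma_*$, and the inequality is strict because $\gamma_+$ is strictly increasing in $u$.

For a measure $\nu$ on the cut, put
\[
\mathcal E_s\nu(x)=\int\big(-2\ln|x-y|-s\bR(x,y)\big)\,\nu(\dd y).
\]
We write $\equiv$ for equality on the cut up to an additive constant. By the one-cut solution for maps without loops \cite[Sections 2 and 6]{BBGb}, \cite[Chapter 3]{Eyn}, we have $F_\ell=\rho(x^\ell)$, where
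\begin{equation}\label{rho}
\begin{gathered}
\rho(\dd x)=\frac{M(x)}{2\pi}\sqrt{(\gamma_+-x)(x-\gamma_-)}\,\dd x,\qquad M(x)=1-\sum_{k\ge2}G_k\int\frac{x^{k-1}-y^{k-1}}{x-y}\,\mu_0(\dd y),\\
\mathcal E_1\rho\equiv-\mathbf V,\qquad \mathbf V(x)=\frac{x^2}2-\sum_kg_k\frac{x^k}k .
\end{gathered}
\end{equation}

\subsection{A symmetric transfer matrix}

For $m,m'\ge1$ define
\[
\bK_{m,m'}=\sqrt{mm'}\sum_{k,\ell}R_{k,\ell}\av{x^k}_m\av{x^\ell}_{m'},\qquad
\mathbf k_m=\sqrt m\sum_{k,\ell}R_{k,\ell}\av{x^k}_m\av{x^\ell}_0 .
\]
These numbers are positive and increase with $u$. They make sense for complex $\fr,\fs$ with $|\fs|+2|\fr|^{1/2}<\gamma_*$, and then decay exponentially in $m$ and $m'$. To a measure $\nu$ we attach the sequence $\vec\nu_m=\nu(2\cos m\theta)/\sqrt m$, so that
\begin{equation}\label{mom}
\nu(x^\ell)=\nu(1)\av{x^\ell}_0+\sum_{m\ge1}\sqrt m\,\av{x^\ell}_m\,\vec\nu_m .
\end{equation}
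Up to a constant, the kernel $-2\ln|x-y|$ equals $\sum_{m\geq1}\frac4m\cos m\theta\cos m\theta'$. Therefore
\begin{equation}\label{four}
\mathcal E_s\nu\equiv f\iff(1-s\bK)\vec\nu=s\,\nu(1)\,\mathbf k+\big(\sqrt m\av f_m\big)_{m\ge1}.
\end{equation}
When $|s|\|\bK\|<1$, the norm being that of operators on $\ell^2$, let $\mu_s$ be the solution of $\mathcal E_s\mu_s\equiv0$ with mass $1$. Iterating \eqref{rec} gives
\begin{equation}\label{mus}
F^\bullet_L[s]=u\,\mu_s(x^L),\qquad \vec\mu_s=\sum_{i\ge1}s^i\bK^{i-1}\mathbf k .
\end{equation}
The operator $\bK$ is compact and symmetric, with positive entries. By the Perron--Frobenius theorem, the series $F_L^\bullet[s]$ diverges at $s=1/\|\bK\|$. Hence $\|\bK\|<1$ for $u<u_c$, and $\partial_u\rho=\mu_1$.

\begin{lemma}\label{lem:pos}
At a non generic critical point, the following hold.
\begin{enumerate}
\item[(a)] $\|\bK(1)\|\le1$ and $\mathbf k(1)\in\ell^2$. At $u=1$, the radius of convergence of $F_L^\bullet[s]$ is $1/\|\bK(1)\|$.
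\item[(b)] For $|u|\le1$, we have $\|\bK(u)\|\le\frac{|\fr(u)|}{\fr(1)}\|\bK(1)\|$.
\item[(c)] For $|u|\le1$ and $|x|\le\gamma_*$, we have $\re M(x)\ge\eta(\gamma_*-|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By monotone convergence, $\|\bK(u)\|\uparrow\|\bK(1)\|$. Let $m_0\in\{1,2\}$ be the first index. We have $\av{x^\ell}_0\le C\av{x^\ell}_{m_0}$ for $\ell\ge1$, and the terms with $\ell=0$ in $\mathbf k_m$ decay exponentially in $m$ by \eqref{PF}. So, up to these terms, $\mathbf k$ is dominated by a column of $\bK$, and lies in $\ell^2$. By \eqref{mus}, the radius is at least $1/\|\bK(1)\|$. It is also at most $1/\|\bK(u)\|$ for every $u<1$.

(b) Each entry of $\bK$ is $\fr$ times a series in $\sqrt\fr$ and $\fs$ with nonnegative coefficients.

(c) Write $M(x)=1-\sum_iM_i(u)x^i$. The $M_i$ are series in $u$ with nonnegative coefficients, and $M_2\ne0$. For $0<u<1$ we have $M(\gamma_+)\ge0$, since otherwise $F_\ell<0$ for large even $\ell$. Hence $\sum_iM_i(1)\gamma_*^i\le1$, which gives $\re M(x)\ge M_2(1)(\gamma_*^2-|x|^2)$.
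\end{proof}

\subsection{Continuation in the vertex weight}

\begin{lemma}\label{lem:cont}
Let $|u_0|=u_c$. Suppose that at $u_0$ we have $|\fs|+2|\fr|^{1/2}<\gamma_*$, $\|\bK\|<1$ and $M(\gamma_\pm)\ne0$. Then $F_L^\bullet[s]$ extends holomorphically to a neighbourhood of $\{u_0\}\times\{|s|\le1\}$ independent of $L$, on which it is bounded by $e^{O(L)}$. At a non generic critical point, this applies to every $u_0\neq1$ of modulus $1$.
\end{lemma}

\begin{proof}
On the open set of $(\fr,\fs)$ where the first two conditions hold, \eqref{four} expresses the moments of $\mu_s$ and $\rho$ as holomorphic functions of $(s,u,\fr,\fs)$. Their growth rate is at most $|\fs|+2|\fr|^{1/2}$. So $M(\gamma_\pm)$ and $Y_\pm=1+\sum_m(\pm1)^m\sqrt m\,(\vec\mu_1)_m$ are holomorphic in $(u,\sqrt\fr,\fs)$. The numbers $Y_\pm$ are the values of $\dd\mu_1/\dd\mu_0$ at $\gamma_\pm$.

Comparing the inverse square root singularities in $\partial_u\rho=\mu_1$ gives $\partial_u\gamma_\pm=\pm Q_\pm/\sqrt\fr$, where $Q_\pm=Y_\pm/M(\gamma_\pm)$. Equivalently,
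\[
\partial_u\fr=\frac{Q_++Q_-}2,\qquad \partial_u\fs=\frac{Q_+-Q_-}{2\sqrt\fr}.
\]
Changing the sign of $\sqrt\fr$ exchanges $Q_+$ and $Q_-$. The right-hand sides are thus holomorphic in $(u,\fr,\fs)$ near $(u_0,\fr(u_0),\fs(u_0))$. The system holds for $|u|<u_c$ by analytic continuation, and its solution tends to that point as $u\to u_0$. By Cauchy's existence theorem, $\fr$ and $\fs$ extend to a neighbourhood of $u_0$, and so does $F_L^\bullet[s]$.

At a non generic critical point, (A2) gives $|\fr(u_0)|<\fr(1)$, and Lemma \ref{lem:pos} yields the three conditions.
\end{proof}

\section{Functional relations}\label{sec:ref}

In Sections \ref{sec:ref}--\ref{sec:depth} we work at a non generic critical point.

If the model is bipartite, we use $x^2$ as the variable. On even measures, $2\mathcal E_s$ has the same form in the variable $x^2$ as $\mathcal E_s$ has in $x$, with $\bR(x,y)+\bR(x,-y)$ in place of $\bR$. By (A1), this kernel is singular on $[0,\gamma_*^2]^2$ only at $(\gamma_*^2,\gamma_*^2)$, again with coefficient $n$. The potential $\mathbf V$ is doubled and the cut becomes $[0,\gamma_+^2]$. The only difference with the non bipartite case is that the left endpoint does not move.

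\subsection{Straightening the singularity}

\begin{lemma}\label{lem:w}
There is a real conformal coordinate $w$ on a neighbourhood of $[\gamma_-(1),\gamma_*]$, which maps this segment onto $[0,1]$ with $w(\gamma_*)=0$, and such that
\[
-2\ln|x-y|-s\bR(x,y)=-2\ln|w-w'|+ns\ln(w+w')-H_s(w,w'),
\]
where $w=w(x)$ and $w'=w(y)$. The function $H_s$ is affine in $s$ and holomorphic near $[0,1]^2$.
\end{lemma}

\begin{proof}
By \eqref{PF} and symmetry, the zero set of $D$ near $(\gamma_*,\gamma_*)$ is the graph of a real analytic involution $\varsigma$ with $\varsigma'(\gamma_*)=-1$. In the local coordinate $z=\varsigma(x)-x$, this involution is $z\mapsto-z$.

Choose a Jordan domain which is symmetric about the real axis, contains $[\gamma_-(1),\gamma_*)$, and coincides with $\{\re z>0\}$ near $\gamma_*$. Let $w$ map it conformally onto the right half-plane, commuting with conjugation, with $w(\gamma_*)=0$ and $w(\gamma_-(1))=1$. By Schwarz reflection, $w$ extends conformally near $\gamma_*$ as an odd function of $z$. Hence $D(x,y)/(w(x)+w(y))$ is holomorphic and non zero near $(\gamma_*,\gamma_*)$. By \eqref{PF}, the same is true near the other points of $[\gamma_-(1),\gamma_*]^2$. We take
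\[
H_s=2\ln\frac{x-y}{w'-w}+s\big(\bR(x,y)+n\ln(w+w')\big).\qedhere
\]
\end{proof}

Near $w=0$ we have $x=\gamma_*\exp(-\varkappa w+O(w^2))$ for some $\varkappa>0$. We fix a small convex neighbourhood $U$ of $[0,1]$, and let $\cB$ be the Banach space of bounded holomorphic functions on $U$. The formula $H_s\nu(w)=\nu(H_s(w,\cdot))$ defines an operator from the dual $\cB'$ to $\cB$, which is compact by Montel's theorem.

\subsection{The reference equation}

We now solve
\begin{equation}\label{ref}
\int\big(-2\ln|w-w'|+ns\ln(w+w')\big)\,\nu(\dd w')\equiv\phi(w),\qquad \nu(1)=\sm,
\end{equation}
for given $(\sm,\phi)\in\mathbb C\times\cB$. The parameter $s$ ranges over $\Sigma=\{|s|\le s_1\}\cup[0,2/n]$, where $s_1<2/n$ is arbitrary but fixed. We put
\[
\beta=\beta(s)=\frac1\pi\arccos\frac{ns}2,\qquad\text{so that }0\le\re\beta\le1-\eta\text{ on }\Sigma .
\]

For large $\Lambda$, let $q=e^{-2\Lambda}$ and $\omega(t)=\sum_{i\in\mathbb Z}\sech(t+2i\Lambda)$. Up to scaling, $\omega$ is Jacobi's function dn. It is even, has period $2\Lambda$, satisfies $\omega(t+\ii\pi)=-\omega(t)$, and has a pole at $\ii\pi/2$. It maps the rectangle $(0,\Lambda)+\ii(0,\pi)$ conformally onto a half-plane. We parametrise the cut by
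\[
w=\kappa\,\omega(t),\qquad t\in[0,\Lambda].
\]
This determines $\kappa$ and $\Lambda$ as functions of $u$. Both $\omega(0)$ and $\omega(\Lambda)/(4q^{1/2})$ are holomorphic functions of $q$ of the form $1+O(q)$. So $\kappa\to1$ and $\Lambda\to\infty$ as $u\uparrow1$, and $\gamma_*-\gamma_+\asymp q^{1/2}$. We write $d_\nu(t)$ for the density of a measure $\nu$ with respect to $\dd t$.

Fix a positively oriented contour $\mathcal C\subset U$ around $[0,1]$, close to this segment. For $z\in\mathcal C$, let $v(z)$ solve $\kappa\omega(v)=-z$. At $(\kappa,q)=(1,0)$ this equation reads $\cosh v=-1/z$, and it determines $v$ up to sign in a compact subset of $\{|\im v|<\pi\}\setminus\{0\}$. This solution extends holomorphically to $(\kappa,q)$ near $(1,0)$. For an even function $f$ of $v$, set
\[
\sigma[f]=\sm\,(1-\cos\pi\beta)\,f\Big(\frac{\ii\pi}2\Big)+\frac1{4\ii\pi}\oint_{\mathcal C}\phi'(z)f(v(z))\,\dd z .
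\]
We need the special function
\begin{equation}\label{Ups}
\Upsilon(t)=\frac{\sinh((1-\beta)t)}{\sin\pi\beta\,\sinh t}
=\frac{\cosh\beta t-\coth t\,\sinh\beta t}{\sin\pi\beta}
=\frac1{\sin\pi\beta}\Big(e^{-\beta t}-\frac{2\sinh\beta t}{e^{2t}-1}\Big),
\end{equation}
and the following two quantities, which are linear in $(\sm,\phi)$:
\[
\cA=\frac{2\,\sigma[\cosh\beta v]}{\pi\beta\sin\pi\beta},\qquad r(t)=\frac1\pi\,\sigma\big[\Upsilon(t-v)+\Upsilon(t+v)\big]-\cA\beta e^{-\beta t}.
\]
Since $\sigma[1]=\sm(1-\cos\pi\beta)$, the second form of $\Upsilon$ shows that $\cA$ and $r$ are even in $\beta$ and regular at $\beta=0$. They are thus holomorphic in $s$, including at $s=2/n$. The third form shows that, for large $\re t$ and bounded $\im t$,
\begin{equation}\label{rexp}
r(t)=e^{-2t}\Big(\mathsf c_1\frac{\sinh\beta t}\beta+\mathsf c_2\,e^{-\beta t}\Big)+O\big(|te^{-(4-\beta)t}|\big).
\end{equation}
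Here $\mathsf c_1,\mathsf c_2$ are bounded linear forms in $(\sm,\phi)$, holomorphic in $(\kappa,q)$.

\begin{proposition}\label{prop:ref}
The unique solution $\nu=\cG(\sm,\phi)$ of \eqref{ref} has density
\begin{equation}\label{dens}
d_\nu(t)=\cA\,\frac{\beta\cosh\beta(\Lambda-t)}{\sinh\beta\Lambda}+\sum_{i\ge0}\big(r(t+2i\Lambda)+r(2\Lambda-t+2i\Lambda)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\in\frac\pi\Lambda\mathbb Z$. The function $\cos(\xi\re t)\cosh(\xi(\pi-\im t))/\cosh\pi\xi$ is harmonic in the rectangle. It equals $\cos\xi t$ on the bottom side, and its normal derivative vanishes on the other sides. By reflection, it defines a bounded harmonic function of $w$ outside the cut. So the harmonic measure $\mathsf h_z$ of the cut, seen from $z=-\kappa\omega(v)$ with $v\in[0,\Lambda]$, satisfies $\mathsf h_z(\cos\xi t)=\cos(\xi v)/\cosh\pi\xi$.

We have $\ln(w-z)\equiv\int\ln|w-w'|\,\mathsf h_z(\dd w')$. Hence the left-hand side of \eqref{ref} is, up to a constant, $-2\int\ln|w-w'|\,\tilde\nu(\dd w')$, where
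\begin{equation}\label{mult}
\tilde\nu(\cos\xi t)=\Big(1-\frac{ns}{2\cosh\pi\xi}\Big)\,\nu(\cos\xi t).
\end{equation}
The multiplier does not vanish for $\xi\ne0$, and a measure of zero mass with constant potential is zero. This proves uniqueness.

Suppose $\beta\ne0$. Let $\nu_z$ be the measure with $\nu_z(\cos\xi t)=\cos(\xi v)/(\cosh\pi\xi-\cos\pi\beta)$. By \eqref{mult}, it solves \eqref{ref} with $\phi=-2\ln(1-w/z)$ and $\sm=(1-\cos\pi\beta)^{-1}$. This extends analytically to all $z$ outside the cut, including $z=\infty$, where $v=\ii\pi/2$. Now
\[
\int_{\mathbb R}\frac{e^{\ii\xi t}\,\dd\xi}{\cosh\pi\xi-\cos\pi\beta}=2\Upsilon(t),
\]
so by Poisson summation $\nu_z$ has density $\frac1\pi\sum_{i\in\mathbb Z}\sum_\pm\Upsilon(t+2i\Lambda\pm v)$. By Cauchy's formula, $\phi(w)=\phi(0)-\frac1{2\ii\pi}\oint_{\mathcal C}\phi'(z)\ln(1-w/z)\,\dd z$. Therefore $\sigma[\nu_z]$ solves \eqref{ref}. Its density is the $2\Lambda$-periodisation of the even function $\cA\beta e^{-\beta t}+r(t)$, and summing the geometric series gives \eqref{dens}. The case $\beta=0$ follows by continuity.
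\end{proof}

\subsection{The limit $q\to0$}

From now on $\kappa$ and $\Lambda$ may be complex, with $|\kappa-1|$ small, $\re\Lambda$ large and $|\im\Lambda|\le4$. We define $\cG(\sm,\phi)\in\cB'$ by integrating $f(\kappa\omega(t))$ against \eqref{dens} along the segment $[0,\Lambda]$. This is holomorphic in $(\kappa,\Lambda)$, and the mass is still $\sm$. A superscript $0$ refers to $(\kappa,q)=(1,0)$. For $f\in\cB$, put $\tilde f(t)=f(\sech t)-f(0)$ and
\[
\psi(f)=\int_0^\infty\tilde f(t)\cosh\beta t\,\dd t,\qquad
\cG^0(\sm,\phi)(f)=\sm f(0)+\int_0^\infty\tilde f(t)\big(r^0(t)-\cA^0\beta\sinh\beta t\big)\,\dd t .
\]
Both are holomorphic in $s$. Finally, let
\[
\chi=\beta\coth\beta\Lambda=\beta+\frac{2\beta q^\beta}{1-q^\beta},\qquad
\varepsilon=|\kappa-1|+|q|+|q|^{1/2}\Big|\frac\beta{\sinh\beta\Lambda}\Big| .
\]
Both $\chi-\beta$ and $\beta/\sinh\beta\Lambda$ tend to $0$ with $q$, uniformly on $\Sigma$.

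\begin{lemma}\label{lem:G}
Uniformly for $s\in\Sigma$, we have $\cG=\cG^0+\chi\cA^0\psi+O(\varepsilon)$ in operator norm.
\end{lemma}

\begin{proof}
Both sides have mass $\sm$, so we may assume $f(0)=0$. The main terms on the right are then
\[
\int_0^\infty f(\sech t)\Big(\cA^0\,\frac{\beta\cosh\beta(\Lambda-t)}{\sinh\beta\Lambda}+r^0(t)\Big)\dd t,
\]
and we integrate along $[0,\Lambda]\cup(\Lambda+\mathbb R_+)$. Note that $f(\sech t)=O(|e^{-t}|)$, so the second piece contributes $O(\varepsilon)$. On $[0,\Lambda]$ we compare with \eqref{dens}. The terms of the sum other than $r(t)$ contribute $O(|\Lambda q^{(3-\beta)/2}|)=O(|q|)$. Replacing $\cA,r$ by $\cA^0,r^0$ costs $O(|\kappa-1|+|q|)$. Lastly, $\kappa\omega(t)-\sech t=O(|\kappa-1||e^{-t}|+|qe^t|)$, which costs $O(\varepsilon)$.
\end{proof}

Put $\cG^\infty=\cG^0+\beta\cA^0\psi$. If $\re\beta>0$, or if $\cA^0(\sm,\phi)=0$, then $\cG^\infty(\sm,\phi)$ is the measure with density $\cA^0\beta e^{-\beta t}+r^0(t)$ on $\mathbb R_+$. It solves \eqref{ref} on $(0,1]$, by dominated convergence as $\Lambda\to\infty$.

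\section{Singular behaviour of the generating series}

By Lemma \ref{lem:w}, the solutions of $\mathcal E_s\nu\equiv0$ are the measures $\nu=\cG(\sm,\phi)$ with
\begin{equation}\label{fred}
\phi=H_s\,\cG(\sm,\phi).
\end{equation}
Whenever \eqref{fred} has a unique solution with $\sm=1$, we denote the corresponding $\nu$ by $\mu_s$. This continues \eqref{mus} holomorphically. To deal with the poles of $\mu_s$, we also use the normalisation $\cA=1$.

\subsection{Solving the functional relation}

\begin{proposition}\label{prop:fred}
For $|\kappa-1|$ small and $\re\Lambda$ large, the following hold.
\begin{enumerate}
\item[(a)] For $s\in\Sigma$ near $[0,s_*]$, equation \eqref{fred} has a unique solution with $\cA=1$. It is uniformly bounded, and $\hat\mu=\cG(\sm,\phi)$ satisfies
\[
\hat\mu=\nu_0+\chi\nu_1+O(\varepsilon),
\]
where $\nu_0,\nu_1\in\cB'$ depend only on $s$, holomorphically. If $\hat\mu(1)\ne0$, then $\mu_s=\hat\mu/\hat\mu(1)$.
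\item[(b)] Let $|s_0|\le s_*$, $|s_0|<2/n$ and $s_0\ne s_*$. For $s$ near $s_0$, equation \eqref{fred} has a unique solution with $\sm=1$. It is uniformly bounded, and $\mu_s=\mu_s^\infty+O(|q^\beta|+\varepsilon)$, where $\mu_s^\infty$ depends only on $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the operators
\[
\mathcal L(\sm,\phi)=\big(\cA^0(\sm,\phi),\ \phi-H_s\cG^0(\sm,\phi)\big),\qquad \mathcal L'\phi=\phi-H_s\cG^\infty(0,\phi).
\]
Both are compact perturbations of the identity. By Lemma \ref{lem:G}, the system in (a) reads $(\mathcal L+O(\varepsilon))(\sm,\phi)=(1,\chi H_s\psi)$, and the operator in (b) is $\mathcal L'+O(|q^\beta|+\varepsilon)$. It therefore suffices to show that $\mathcal L$ is injective for $s\in[0,s_*]$, and that $\mathcal L'$ is injective at $s=s_0$.

In both cases, a non zero element of the kernel gives a measure $\nu=\cG^\infty(\sm,\phi)\ne0$ on the critical cut, with $\mathcal E_s\nu\equiv0$. Its density decays exponentially in $t$, so it has finite logarithmic energy and $\vec\nu\in\ell^2$. As in \eqref{four}, we get
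\begin{equation}\label{ker}
(1-s\bK)\vec\nu=s\,\sm\,\mathbf k\qquad\text{at }u=1,
\end{equation}
all sums being absolutely convergent by Lemma \ref{lem:pos}(a).

In case (b), $\sm=0$ and $1/s_0$ is an eigenvalue of the symmetric operator $\bK$. The conditions on $s_0$ force this eigenvalue to be $-\|\bK\|$. This is impossible, since $\bK$ has positive entries.

In case (a), we may take $\nu$ real and $\sm\ge0$. Let $\vec\nu^{\,\pm}$ be the positive and negative parts of $\vec\nu$. Pairing \eqref{ker} with $\vec\nu^{\,-}$ gives
\[
s\,\sm\,(\mathbf k,\vec\nu^{\,-})+\big((1-s\bK)\vec\nu^{\,-},\vec\nu^{\,-}\big)+s\,(\bK\vec\nu^{\,+},\vec\nu^{\,-})=0 .
\]
All three terms are nonnegative. If $\vec\nu^{\,-}\ne0$, it follows that $s>0$, $\sm=0$ and $\vec\nu^{\,+}=0$. Up to a change of sign, we thus always have $\sm\ge0$ and $\vec\nu\ge0$. Then \eqref{mom} gives $\nu(x^\ell)\ge\eta\gamma_*^\ell\ell^{-1/2}$ for large $\ell$. On the other hand, $\cA^0=0$ and $\beta\le\frac12$, so $\nu$ has density $r^0(t)=O(te^{-3t/2})$ as $t\to\infty$. Hence $\nu(x^\ell)=O(\gamma_*^\ell\ell^{-3/2}\ln\ell)$, a contradiction.
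\end{proof}

\subsection{Motion of the cut}

In this subsection $s=1$, so that $\beta=b$. Write $w(\gamma_+)=e^{-\zeta}$ and $w(\gamma_-)=a$. Then
\[
\kappa=a\,(1+O(q)),\qquad \Lambda=\zeta+\ln(4a)+O(q)
\]
are holomorphic functions of $(a,\zeta)$. We take $\zeta$ as the independent variable.

\begin{lemma}\label{lem:ode}
The functions $u,\kappa,\Lambda$ of $\zeta$ extend holomorphically to a half-strip $\{\re\zeta>\zeta_0,\ |\im\zeta|<\pi\}$. There, $u-1$ and $\kappa-1$ are $O(|\Lambda^2q^{1-b}|)$, and $\dd u/\dd\zeta=\Xi\,\hat\mu(1)$ for a function $\Xi$. The point is either dense or dilute in the sense of Theorem \ref{th:exp}, and as $\re\zeta\to\infty$,
\[
\Xi\sim Cq\Big(\frac{\sinh b\Lambda}b\Big)^2\ \text{ (dense)},\qquad \Xi\sim Cq\,e^{-b\Lambda}\,\frac{\sinh b\Lambda}b\ \text{ (dilute)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a differential system.} By \eqref{rho}, $\rho=\cG(u,\phi)$ with $\phi=H_1\rho-\mathbf V$. The measures $\rho$ are positive by Lemma \ref{lem:pos}(c), and their moments converge as $u\uparrow1$. So $\mathbf y=(u,a,\phi)$ has a limit $\mathbf y_*=(1,1,\phi_*)$ in $\mathbb C^2\times\cB$.

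Let $t_0\in\{0,\Lambda\}$. Since $\rho$ vanishes like a square root at the corresponding endpoint, we have $d_\rho(t_0)=0$. Comparing the singularities in $\partial_u\rho=\mu_1$ gives
\[
\frac{\dd}{\dd u}\big(\kappa\omega(t_0)\big)=-2\kappa\omega''(t_0)\,\frac{d_{\mu_1}(t_0)}{d_\rho''(t_0)}.
\]
We have $\omega''(0)\to-1$ and $\omega''(\Lambda)\sim\omega(\Lambda)$. So \eqref{rho} and Lemma \ref{lem:pos}(c) give, for real $u$,
\begin{equation}\label{low}
d_\rho''(0)\asymp M(\gamma_-)\ge\eta,\qquad d_\rho''(\Lambda)\asymp M(\gamma_+)\,q^{3/4}\ge\eta\,q^{5/4}.
\end{equation}
Using $\mu_1=\hat\mu/\hat\mu(1)$, $\partial_u\phi=H_1\mu_1$ and $d_\rho(\Lambda)=0$, we obtain
\begin{equation}\label{ode}
\frac{\dd\mathbf y}{\dd\zeta}=\Xi\cdot\Big(\hat\mu(1),\ -2\kappa\omega''(0)\frac{d_{\hat\mu}(0)}{d''_\rho(0)},\ H_1\hat\mu\Big),\qquad
\Xi=\frac{\omega(\Lambda)}{2\omega''(\Lambda)}\,\frac{d_\rho''(\Lambda)-b^2d_\rho(\Lambda)}{d_{\hat\mu}(\Lambda)}.
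\end{equation}
In the bipartite case $a=1$, the middle component is $0$, and the statements about $t_0=0$ are omitted.

\emph{Step 2: continuation.} We read the right-hand side of \eqref{ode} as a function of independent variables $(\zeta,\mathbf y)$, with $\rho=\cG(u,\phi)$. The operator $\partial_t^2-b^2$ kills the first term of \eqref{dens}. So \eqref{rexp} gives
\begin{equation}\label{d2}
d_\rho''(\Lambda)-b^2d_\rho(\Lambda)=8q\Big((1-b)\,\mathsf c_1\frac{\sinh b\Lambda}b+\big((1+b)\mathsf c_2-\mathsf c_1\big)e^{-b\Lambda}\Big)+O(|\Lambda q^{2-b/2}|),
\end{equation}
while $d_{\hat\mu}(\Lambda)\sim b/\sinh b\Lambda$. The quantity $d_\rho''(0)$ has a limit as $(\re\zeta,\mathbf y)\to(\infty,\mathbf y_*)$, and this limit is non zero by \eqref{low}.

The vector field is therefore holomorphic and $O(|\Lambda^2q^{1-b}|)$ on the product of a half-strip and a ball around $\mathbf y_*$. Integrating along vertical segments extends the real solution to a half-strip, with $\mathbf y-\mathbf y_*=O(|\Lambda^2q^{1-b}|)$.

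\emph{Step 3: the two phases.} The coefficients $\mathsf c_1,\mathsf c_2$ now have limits $\mathsf c_1^*,\mathsf c_2^*$, approached at the rate $O(|\Lambda^2q^{1-b}|)$. If both limits vanished, \eqref{d2} would give $d_\rho''(\Lambda)=O(\Lambda^3q^{2-3b/2})$ for real $u$. This contradicts \eqref{low}, because $b<\frac12$. So either $\mathsf c_1^*\ne0$, or $\mathsf c_1^*=0\ne\mathsf c_2^*$. Using $b<\frac12$ again, \eqref{d2} gives the two stated equivalents of $\Xi$.

Finally, $d_\rho(\Lambda)=0$ forces $\cA^0(1,\phi_*)=0$. At $u=1$ we thus have $F_\ell=\int_0^\infty x(\sech t)^\ell\,r^0(t)\,\dd t$. By \eqref{rexp} and Laplace's method, the first case is dense and the second is dilute.
\end{proof}

In particular, on the half-strip we have $\varepsilon=o(|q|^{1/2})$, uniformly for $s\in\Sigma$.

\subsection{The leading coefficients do not vanish}

We set
\[
\nu_*=\nu_0+\beta\nu_1,\qquad \sm_*(s)=\nu_*(1),\qquad W_L(s)=\nu_0(x^L)\,\nu_1(1)-\nu_0(1)\,\nu_1(x^L).
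\]
Note that $W_L$ is unchanged if $\nu_0$ is replaced by $\nu_*$. Provided the denominators do not vanish, Proposition \ref{prop:fred}(a) gives, for fixed $L$,
\begin{equation}\label{sing}
\frac{\nu_*(x^L)}{\sm_*}-\mu_s(x^L)=\frac{(\chi-\beta)\,W_L+O(\varepsilon)}{\sm_*\,\hat\mu(1)}.
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $0<s\le s_*$ and $L\ge1$. Then $W_L(s)\ne0$. Moreover, $\sm_*(s)=0$ if and only if $F_L^\bullet[s]=\infty$ at $u=1$. If $s_*<2/n$, then $\sm_*$ has a simple zero at $s_*$.
\end{lemma}

\begin{proof}
Let $u\uparrow1$ along the reals. By Lemma \ref{lem:pos}(b) we have $s\|\bK(u)\|<1$, so $\hat\mu=\hat\mu(1)\mu_s$. These measures have bounded total variation and tend to $\nu_*$. The limit is not zero, since otherwise $(\sm,\phi)\to0$, contradicting $\cA=1$. So $\nu_*(x^{\ell_0})\neq0$ for some $\ell_0$.

Choose $k\ge1$ and $\ell\ge\ell_0$ with $R_{k,\ell}>0$. By \eqref{rec}, $\mu_s(x^L)\ge\eta\,\mu_s(x^\ell)$. By \eqref{mom} and $\vec\mu_s\ge0$, also $\mu_s(x^\ell)\ge\eta\,\mu_s(x^{\ell_0})$. Hence $\nu_*(x^L)\ne0$. Since $\mu_s(x^L)=\hat\mu(x^L)/\hat\mu(1)$, the second assertion follows.

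Next, $\gamma_*-\gamma_+\asymp q^{1/2}$ while $a-1=o(q^{1/2})$. So $\fr(1)-\fr(u)\asymp q^{1/2}$, and the same holds for $\fs$ in the non bipartite case.

Suppose $\sm_*\ne0$. The left-hand side of \eqref{sing} is the increase of $\mu_s(x^L)$ between $u$ and $1$. It is at least the increase of the term $\av{x^L}_0$, hence at least $\eta q^{1/2}$. As $\varepsilon=o(q^{1/2})$, we get $W_L\ne0$.

Suppose $\sm_*=0$. Then $W_L=\nu_*(x^L)\nu_1(1)$. If $\nu_1(1)=0$, then $\hat\mu(1)=O(\varepsilon)$, so $q^{1/2}\mu_s(x^L)\to\infty$. But by \eqref{mus} and Lemma \ref{lem:pos}(b), $\mu_s(x^L)\le C/(\fr(1)-\fr(u))=O(q^{-1/2})$. Again $W_L\ne0$.

Finally let $s_*<2/n$. At $u=1$, the function $F^\bullet_L[s]=\nu_*(x^L)/\sm_*$ is meromorphic near $s_*$. It is singular there by Pringsheim's theorem, and it is $O((s_*-s)^{-1})$ as $s\uparrow s_*$ by \eqref{mus}. So the pole is simple.
\end{proof}

\begin{proposition}\label{prop:sector}
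The functions $\kappa$ and $\Lambda$ of $u$ extend holomorphically to a sector
\[
\cS=\big\{0<|1-u|<\eta,\ |\arg(1-u)|<\tfrac\pi2+\eta\big\},
\]
on which $|\im\Lambda|\le\frac\pi2-\eta$. For some $\Delta>0$, as $u\to1$ in $\cS$,
\[
1-u\sim\Delta\,\Lambda^\iota q^{1/c},\qquad \frac{\dd\Lambda}{\dd u}\sim\frac c{2(1-u)}.
\]
\end{proposition}

\begin{proof}
Take $s=1$ in Lemma \ref{lem:nonzero}. At a regular point, $\hat\mu(1)\to\sm_*(1)\ne0$. At a dual point, $\hat\mu(1)\sim(\chi-b)\,\nu_1(1)$, where $\chi-b\sim2bq^b$ if $n<2$ and $\chi=1/\Lambda$ if $n=2$. In all cases, Lemma \ref{lem:ode} gives $\dd u/\dd\zeta\sim C\zeta^\iota e^{-2\zeta/c}$. Integrating along horizontal lines gives the first equivalent.

The derivative of $\zeta\mapsto\ln(1-u)$ therefore tends to $-2/c$. So this map is univalent on the half-strip when $\zeta_0$ is large. Since $c<2$, its image contains the logarithms of the points $1-u$ with $u\in\cS$. There $\im\Lambda=-\frac c2\arg(1-u)+o(1)$ and $\dd\Lambda/\dd\zeta\to1$, which gives the remaining claims.
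\end{proof}

\subsection{Large perimeters}

Let $K_\beta(z)=\int_0^\infty e^{-z\cosh\tau}\cosh\beta\tau\,\dd\tau$ be the modified Bessel function.

\begin{lemma}\label{lem:large}
Let $u\in\cS$, $s\in\Sigma$ and $\nu=\cG(\sm,\phi)$ with $(\sm,\phi)$ bounded. If $L|q|^{1/2}$ is bounded below, then $\gamma_*^{-L}\nu(x^L)=O(|\beta/\sinh\beta\Lambda|)$. If it is also bounded above, then as $u\to1$,
\[
\gamma_*^{-L}\,\nu(x^L)=\frac\beta{\sinh\beta\Lambda}\Big(\cA\,K_\beta\big(4\varkappa Lq^{1/2}\big)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Put $\tau=\Lambda-t$. On $[0,\Lambda]$ we have $w=4\kappa q^{1/2}\cosh\tau\,(1+O(|e^{-2t}|))$. When $\re t$ is large, $w$ is small and $|\arg w|\le\frac\pi2-\eta$, by the bound on $\im\Lambda$. When $\re t$ is bounded, $|x|\le(1-\eta)\gamma_*$. In both cases
\[
|x/\gamma_*|^L\le\exp\big(-\eta L|q^{1/2}e^\tau|\big).
\]
So the sum in \eqref{dens} contributes $O(|\Lambda q^{1-\beta/2}|)=o(|\beta/\sinh\beta\Lambda|)$. The first term of \eqref{dens} gives the result by dominated convergence.
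\end{proof}

\section{Depth of a vertex in disks}\label{sec:depth}

\subsection{Fixing the volume}

We use the standard contour of singularity analysis \cite[Chapter VI]{FS}. It consists of an arc $|1-u|=1/V$, two segments in $\cS$ with $|\arg(1-u)|>\frac\pi2$, and an arc of a fixed circle slightly larger than the unit circle. Let $\Gamma_V$ be the part where $|1-u|\le V^{-1}\ln^2V$, and put
\[
Z_V(s)=\frac{\gamma_*^{-L}}{2\ii\pi}\int_{\Gamma_V}\mu_s(x^L)\,u^{-V}\,\dd u .
\]
Suppose that $|s|\le1$, that $\mu_s$ is defined throughout $\cS$, and that $\gamma_*^{-L}\mu_s(x^L)=V^{O(1)}$ on the part of the contour in $\cS$. Since $L=o(V)$, Lemma \ref{lem:cont} gives
\begin{equation}\label{trunc}
\gamma_*^{-L}\,[u^V]F_L^\bullet[s]=Z_V(s)+O(e^{-\eta\ln^2V}).
\end{equation}
The function $Z_V$ will also be used for $|s|>s_*$, where \eqref{trunc} is not claimed.

Under $u=1-z/V$, the path $\Gamma_V$ tends to a Hankel contour $\mathcal H$, and $u^{-V}\to e^z$ with exponential domination. We use two facts about $\mathcal H$. The first is Hankel's formula $\frac1{2\ii\pi}\int_{\mathcal H}z^\alpha e^z\,\dd z=1/\Gamma(-\alpha)$. The second is that, for $0\le\beta<\frac12$ and $A>0$,
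\begin{equation}\label{hankel}
\frac1{2\ii\pi}\int_{\mathcal H}z^{c\beta/2}K_\beta(Az^{c/2})\,e^z\,\dd z>0 .
\end{equation}
Indeed, $y^\beta K_\beta(y)$ is a positive multiple of $\int_1^\infty e^{-y\tau}(\tau^2-1)^{-\beta-1/2}\,\dd\tau$. So \eqref{hankel} is a mixture of one-sided stable densities of index $c/2<1$.

\subsection{Proof of Theorem \ref{th:main}}

\emph{Step 1: estimates of $Z_V$.} Here $s_*>1$, so \eqref{trunc} holds uniformly for $|s|\le1$, by Proposition \ref{prop:fred}(b) and Lemma \ref{lem:large}. If $s_*=2/n$, we take $s_1<2/n$ as large as needed. Otherwise we take $s_1$ slightly larger than $s_*$. The disk $|s|\le s_1$ is then covered by the two parts of Proposition \ref{prop:fred}. Let
\[
\Sigma_V=\big\{|s|\le s_1,\ |s-s_*|\ge1/\ln V\big\}.
\]
For $s\in\Sigma_V$ near the positive axis and away from $0$, Lemma \ref{lem:nonzero} gives $|\sm_*|\ge\eta/\ln V$. On $\Gamma_V$ we have $q\sim(z/\Delta V)^c$ and $\hat\mu(1)=\sm_*+O(V^{-\eta})$. Hence $Z_V$ is holomorphic on $\Sigma_V$ for large $V$.

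For the same values of $s$ we have $\re\beta\le\frac12-\eta$, so $\varepsilon=o(|q^\beta|)$. If $j=1$ we use \eqref{sing}, whose term independent of $u$ contributes $O(e^{-\eta\ln^2V})$. If $j=2$ we use Lemma \ref{lem:large}. We obtain, uniformly,
\begin{equation}\label{ZV}
Z_V(s)\sim C_j(s)\,V^{-1-c\beta/j},
\end{equation}
where, with $y=(z/\Delta)^{c/2}$,
\[
C_1(s)=-\frac{2\beta\,\gamma_*^{-L}\,W_L(s)}{\sm_*(s)^2\,\Delta^{c\beta}\,\Gamma(-c\beta)},\qquad
C_2(s)=\frac{2\beta}{\sm_*(s)}\,\frac1{2\ii\pi}\int_{\mathcal H}y^\beta K_\beta(4\varkappa\bar\ell y)\,e^z\,\dd z .
\]
By Lemma \ref{lem:nonzero} and \eqref{hankel}, $C_j$ has no zero near the positive axis. If $s_*<2/n$, it has a pole of order exactly $3-j$ at $s_*$.

On the rest of $\Sigma_V$, Proposition \ref{prop:fred}(b) and Lemma \ref{lem:large} give
\begin{equation}\label{ZVb}
Z_V(s)=O\big(V^{-1-\frac cj\min(\re\beta,\frac12)}\big).
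\end{equation}

\emph{Step 2: fixing the depth.} By \eqref{trunc},
\[
\mathbb P[P=N\,|\,V,L]=\frac{1+o(1)}{2\ii\pi}\oint_{|s|=1}\frac{Z_V(s)}{Z_V(1)}\,\frac{\dd s}{s^{N+1}}+O(e^{-\eta\ln^2V}).
\]
Let $\tilde p=N/\lambda$. Near the positive axis, the integrand is equivalent to
\[
\frac{C_j(s)}{C_j(1)}\,e^{-\lambda S(s)}\,\frac{\dd s}s,\qquad S(s)=\tilde p\ln s+\pi\beta(s)-\pi b .
\]
On $(0,2/n)$, the function $S$ increases up to $s(\tilde p)$ and then decreases, where $s(p)=\frac2n\frac p{\sqrt{1+p^2}}$. At this maximum, $(s\partial_s)^2S=-\tilde p(1+\tilde p^2)$. Note that $s(p_*)=s_*$.

The Taylor coefficients of $\arcsin$ are nonnegative, so $\re\beta(se^{\ii\theta})\ge\beta(s)+\eta\theta^2$ for fixed $s>0$ and $|\theta|\le\pi$. With \eqref{ZVb}, this shows that on a circle centered at $0$, only a neighbourhood of the positive axis matters.

If $p<p_*$, we integrate on $|s|=s(\tilde p)$. Laplace's method gives the result, with
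\[
C(p)=\frac{C_j(s(p))}{C_j(1)\sqrt{2\pi p(1+p^2)}}.
\]

In the two other cases, write $C_j(s)/C_j(1)\sim A\,(\ln(s_*/s))^{j-3}$ as $s\to s_*$, where $A>0$.

If $p=p_*$, we integrate on $s=s_*e^{-z/\sqrt\lambda}$ with $\re z=1$. The integral is equivalent to
\[
A\,\lambda^{1-j/2}\,e^{-\lambda J_*(\tilde p)}\,\frac1{2\ii\pi}\int_{1+\ii\mathbb R}e^{p(1+p^2)z^2/2}\,z^{j-3}\,\dd z .
\]
The last factor equals $\frac12$ if $j=2$ and $\sqrt{p(1+p^2)/2\pi}$ if $j=1$.

If $p>p_*$, we may assume $s_*<s_1<s(p)$. We deform the contour into the circle $|s|=s_1$ and the negatively oriented circle $|s-s_*|=1/\ln V$. The first contributes $O(e^{-\lambda S(s_1)})$, which is negligible because $S(s_1)\ge S(s_*)+\eta$. On the second we put $s=s_*e^{-z/\lambda}$. Then $z$ is bounded and $\lambda S(s)=\lambda J_*(\tilde p)-(p-p_*)z+o(1)$. Taking the residue at $z=0$ gives
\[
\mathbb P[P=N\,|\,V,L]\sim A\,\big((p-p_*)\lambda\big)^{2-j}\,e^{-\lambda J_*(\tilde p)}.
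\]

These estimates are locally uniform away from $p_*$. The central limit theorem follows from \eqref{trunc} and \eqref{ZV} with $s=e^{\ii\xi/\sqrt\lambda}$. \qed

\subsection{Proof of Theorem \ref{th:dual}}

Here $s_*=1<2/n$. By Lemma \ref{lem:nonzero}, the numbers $\sm_*'(1)$, $\nu_1(1)$ and $\nu_*(x^L)$ are non zero at $s=1$. For $u\in\cS$ and $|s-1|\le\eta|q|^b$, we have $q^\beta\sim q^b$, hence
\[
\hat\mu(1)=\sm_*'(1)(s-1)+2b\,\nu_1(1)\,q^b+o(|q|^b),\qquad \mu_s(x^L)\sim\frac{C'}{C(1-u)^{bc}-(s-1)} .
\]
By Cauchy's formula, the $i$-th derivative of $F_L^\bullet[s]$ at $s=1$ is equivalent to $i!\,C'\,(C(1-u)^{bc})^{-i-1}$. By Lemma \ref{lem:cont} it is analytic in a delta-domain, so the transfer theorem \cite[Corollary VI.1]{FS} applies. For $i=0$, it shows that $[u^V]F_L^\bullet$ is equivalent to a multiple of $V^{-1+bc}$. In general it gives
\[
\mathbb E\big[P(P-1)\cdots(P-i+1)\big]\sim\frac{i!\,\Gamma(bc)}{\Gamma((i+1)bc)}\Big(\frac{V^{bc}}C\Big)^i .
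\]
The case $i=1$ shows that $C>0$. The limiting moments have an entire exponential generating function, so they determine the law. \qed

\subsection{Proof of Theorem \ref{th:two}}

Fix $\xi\ge0$, and take $\beta=2\xi/\ln V$ and $s=\cos\pi\beta$. Then
\[
s^P=\exp\Big(-\frac{\xi^2}2\,\frac{4\pi^2P}{\ln^2V}\,(1+o(1))\Big).
\]
At a regular point, $\nu_0(1)\ne0$ at $s=1$. At a dual point, $\nu_0(1)=O(\beta^2)$ by holomorphy in $s$, while $\nu_1(1)\neq0$ and $|\chi|\asymp\beta+|\Lambda|^{-1}$. In both cases $|\hat\mu(1)|\ge\eta/|\Lambda|$ on $\cS$ for large $V$, so \eqref{trunc} holds. Put
\[
\Theta=\frac\beta{\sinh(\beta\Lambda)\,\big(\nu_0(1)+\chi\nu_1(1)\big)}.
\]
On $\Gamma_V$ we have $\Lambda=\frac12\ln V+O(\ln\ln V)$. So, uniformly on $\Gamma_V$, the function $\Theta$ is equivalent to
\[
\Theta_V(\xi)=\frac C{\ln V}\,\frac\xi{\sinh\xi}\ \text{ (regular point)},\qquad \Theta_V(\xi)=\frac C{\cosh\xi}\ \text{ (dual point)},
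\]
where $C$ does not depend on $\xi$.

Let $j=1$. On $\Gamma_V$, we have $\mu_s(x^L)=\Phi(\Lambda)+O(V^{-1/3})$, where
\[
\Phi(\Lambda)=\frac{\nu_0(x^L)+\chi\nu_1(x^L)}{\nu_0(1)+\chi\nu_1(1)},\qquad \Phi'(\Lambda)=W_L(s)\,\Theta^2 .
\]
We integrate by parts and use $\dd\Lambda/\dd u\sim\frac1{2(1-u)}$. This gives $Z_V(s)\sim\gamma_*^{-L}W_L(1)\,\Theta_V(\xi)^2/(2V)$.

Let $j=2$. Then $Lq^{1/2}$ tends to a positive multiple of $z^{1/2}$. Lemma \ref{lem:large} and \eqref{hankel} give $Z_V(s)\sim C'\,\Theta_V(\xi)/V$, where $C'$ does not depend on $\xi$.

In both regimes $\mathbb E[s^P]\sim(\Theta_V(\xi)/\Theta_V(0))^{3-j}$. We conclude by the continuity theorem for Laplace transforms. \qed

\medskip
Taking $s=1$ and $j=1$ in the three proofs above gives the asymptotics of $[u^V]F^\bullet_L$. Together with Lemma \ref{lem:ode}, this proves Theorem \ref{th:exp}.

\section{Computations in specific models}

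We now prove the three parts of Theorem \ref{th:ex}.

\subsection{The model with bending energy}\label{sec:bend}

For \eqref{bend}, the involution $\varsigma$ is a M\"obius map. In Lemma \ref{lem:w}, we may take for $w$ a M\"obius map sending its two fixed points to $0$ and $\infty$. The same holds for the rigid bipartite model, in the variable $x^2$. Then $H_s(w,w')=\varphi_s(w)+\varphi_s(w')$ for some $\varphi_s\in\cB$.

On measures of zero mass, $\mathcal E_s$ thus coincides with the operator in \eqref{ref}, up to constants. By \eqref{four} and \eqref{mult}, the non zero eigenvalues of $\bK(u)$ are
\begin{equation}\label{eig}
\frac n{2\cosh(\pi^2i/\Lambda)},\qquad i\ge1 .
\end{equation}
Hence $\|\bK(1)\|=n/2$ and $s_*=2/n$. Moreover, for $0\le s\le2/n$, the measure $\mu_s=\cG(1,\varphi_s)$ stays bounded as $u\uparrow1$. So the point is regular, also when $n=2$. This proves (i).

\subsection{Fully packed loops on quadrangulations}

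Consider \eqref{quad} with all $g_k=0$ and $n<1$. Normalise $h_1+2h_2=1$, so that $\gamma_*=1$. The number of configurations grows at most exponentially with the volume, so $u_c>0$. Also $u_c<\infty$, because $4u\le\gamma_+^2\le1$. We shall show that $\gamma_+(u_c)=1$. By Euler's relation, multiplying $h_1$ and $h_2$ by $u_c$ then gives a non generic critical point, with the same ratio $h_1/h_2$ and the same critical matrix $\bK$.

For $|y|\le1$, let $x_\pm$ be the roots of the concave polynomial $D(\cdot,y)$. On the circle $x^2+y^2=2$ we have $D=h_1(1-xy)\ge0$. So $|x_\pm|\ge\sqrt{2-y^2}$, and for even $k\ge2$,
\begin{equation}\label{ring}
\sum_\ell kR_{k,\ell}\,y^\ell=n\,(x_+^{-k}+x_-^{-k})\le2n\,(2-y^2)^{-k/2}.
\end{equation}

\emph{Step 1: $\|\bK\|\le n$ for $u\le u_c$.} Write $\bK=\mathsf X\mathsf S\mathsf X^{\mathsf t}$, where $\mathsf X_{m,k}=\sqrt{m/k}\,\av{x^k}_m$ and $\mathsf S_{k,\ell}=\sqrt{k\ell}\,R_{k,\ell}$. Schur's test with the vector $(\ell^{-1/2})$, and \eqref{ring} at $y=1$, give $\|\mathsf S\|\le2n$. In the bipartite case \eqref{usual} sums to
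\[
\mathcal F^{(2)}_{2k,2\ell}=\frac{k\ell}{k+\ell}\binom{2k}k\binom{2\ell}\ell\,\fr^{k+\ell};
\]
see \cite{CF}. Since $4\fr\le1$ and $\binom{2k}k\le4^k/\sqrt{\pi k}$, we get $(\mathsf X^{\mathsf t}\mathsf X)_{2k,2\ell}\le\frac1{2\pi(k+\ell)}$. By Hilbert's inequality, $\|\mathsf X\|^2\le\frac12$.

\emph{Step 2: $\gamma_+(u_c)=1$.} Suppose instead that $\gamma_+(u_c)<1$. Then \eqref{rho} remains valid at $u_c$. By Step 1, Lemma \ref{lem:cont} and Pringsheim's theorem, we must have $M(\gamma_+)=0$ at $u_c$. After rescaling the cut to $[-1,1]$, the density of $\rho$ is therefore
\[
f(x)=\frac{\gamma_+^2}{2\pi}\big(M(\gamma_+x)-M(\gamma_+)\big)\sqrt{1-x^2}.
\]
It is $O((1-x^2)^{3/2})$. By \eqref{rho}, it is a linear combination of the numbers $G_k\gamma_+^k$, with nonnegative coefficients which do not depend on $\gamma_+$. By \eqref{ring},
\[
G_k\gamma_+^k\le2n\int_{-1}^1f(y)\,z^{-k}\,\dd y,\qquad z=\sqrt{2-y^2}.
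\]
The sum of $2z^{-k}x^{k-1}$ over even $k\geq2$ is $\frac{2x}{z^2-x^2}$. Its divided difference, averaged over the arcsine law of $[-1,1]$, is $\frac{2z}{(z^2-x^2)\sqrt{z^2-1}}$. Hence $0\le f\le n\mathcal Tf$, where
\[
\mathcal Tf(x)=\frac{(1-x^2)^{3/2}}\pi\int_{-1}^1\frac{\sqrt{2-y^2}\;f(y)\,\dd y}{(1-y^2)^{3/2}\,(2-x^2-y^2)} .
\]
The function $f_0(x)=(1-x^2)/\sqrt{2-x^2}$ satisfies $\mathcal Tf_0=f_0$, because
\[
\int_{-1}^1\frac{\dd y}{\sqrt{1-y^2}\,(2-x^2-y^2)}=\frac\pi{\sqrt{(2-x^2)(1-x^2)}}.
\]
As $f\le Cf_0$, iteration gives $f\le Cn^if_0$ for every $i$. So $f=0$, which contradicts $\rho(1)=u_c>0$.

\emph{Step 3: the limit $h_1\to0$.} By Step 1, $s_*\ge1/n>1$, so the point is regular. The critical matrix $\bK$ is that of the cut $[-1,1]$, and it depends only on $n$ and $h_1$. Its entries are sums of nonnegative terms which are continuous in $h_1$. By Fatou's lemma, $\|\bK\|$ is lower semicontinuous at $h_1=0$.

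At $h_1=0$, put $w=1-x^2$. Then $\bR(x,y)+\bR(x,-y)=-2n\ln\frac{w+w'}2$. So, for a cut $[-\gamma_+,\gamma_+]$ with $\gamma_+<1$, the eigenvalues are given by \eqref{eig} with $2n$ in place of $n$. Letting $\gamma_+\uparrow1$ shows that $\|\bK\|=n$ at $h_1=0$. Together with Step 1, this gives $\|\bK\|\to n$ as $h_1\to0$, which proves (ii).

\subsection{An extra weight for short loops}

We use the substitution of \cite{DDSW,DG}. The rigid model on quadrangulations has dense and dilute points with $g_4>0$. This is shown in \cite{BBGa} and \cite[Theorem 2]{Budd} for $n<2$, and in \cite{ADH} for $n=2$. Fix such a point. For $0\le g_2<1$, the weights $(g_2,\,(1-g_2)^2g_4,\,(1-g_2)h_1)$ give the same model up to a rescaling of $x$, because digons amount to a weight $(1-g_2)^{-1}$ per uncrossed edge.

In the model with digons, at $u=1$, let $E(s)$ count cylinders with two boundaries of length $2$, with a weight $s$ per separating loop. As in \eqref{mus}, it is the second moment of the solution of $\mathcal E_s\nu\equiv x^2$ with zero mass. By Section \ref{sec:bend} this solution is $\cG(0,2x^2)$, so $E(s)$ is finite for $0\le s\le2/n$. We also have $E(1)=2\,\partial_{g_2}F_2$.

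Put $\tau=1/(s_0E(s_0))$, where $s_0=1$ if $n=2$. As $g_2$ varies, $F_2$ is proportional to $(1-g_2)^{-1}$ and $E$ to $(1-g_2)^{-2}$. So $2\tau F_2$ is proportional to $1-g_2$, and we can choose $g_2\in(0,1)$ with $g_2=2\tau F_2$.

Now remove the digons and add $\mathbf Q=\tau x^2y^2$ to $\bR$. This is an extra weight for the loops of length two. The disk series $\tilde F_\ell$ of the new model are those of the old one with digon weight $2\tau\tilde F_2$. The value $\tilde F_2$ is the least fixed point of the increasing and strictly convex function $z\mapsto F_2|_{g_2=2\tau z}$, the other weights being fixed. The number $F_2$ is a fixed point, at which the slope is $\tau E(1)\le1$. So it is the least one.

Hence $\tilde F_\ell=F_\ell$ at $u=1$, and the new model is at a non generic critical point in the same phase. Cutting at the first new ring which separates the marked vertex from the boundary gives, at $u=1$,
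\[
\tilde F_2^\bullet[s]=\frac{F_2^\bullet[s]}{1-s\,\tau E(s)}.
\]
This series converges for $0\le s<s_0$ and diverges at $s_0$. This proves (iii), and completes the proof of Theorem \ref{th:ex}. \qed

\end{document}
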